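# Two-sided bounds on the rate of energy absorption for a driven dispersing cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear response of a planar cavity with dispersing walls to a periodic deformation. Barnett, Cohen and Heller proposed that the wall formula be applied only after translations, rotations and dilations have been projected out. They conjectured that no other deformation has zero friction. For dispersing cavities with generic corner angles we prove this conjecture, and we show that their formula is correct up to constant factors, uniformly over all square-integrable deformations. We extend it to a two-sided formula valid on any bounded range of frequencies. The friction kernel has exactly four soft modes, with eigenvalues of order $\omega^2$, $\omega^4$, $\omega^6$ and $\omega^6$. The last two are translations accompanied by a small bending of the walls.

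## 1. Introduction

A gas of independent particles heats up when the walls of its cavity oscillate. This effect underlies one-body dissipation in nuclei [3,4] and the response of driven quantum dots. Let $D(s)$ be the normal displacement of the wall at the boundary point $s$. In linear response, the heating rate is determined by the power spectrum $\tilde C_D(\omega)$ of the force conjugate to $D$. For a degenerate Fermi gas with density of states $g(E)$, the dissipation coefficient is $\frac12 g(E_F)\tilde C_D(\omega)$ [1].

We set the mass and speed of the particle to one. If correlations between bounces are neglected, one obtains the white noise approximation (WNA), or wall formula. For a planar cavity of area $\mathsf A$ it reads

$$\tilde C_D\approx\frac{8}{3\pi\mathsf A}\|D\|^2,\qquad \|D\|^2=\oint|D|^2ds. \tag{1}$$

Barnett, Cohen and Heller [1,2] showed that (1) fails for translations, rotations and dilations, which have $\tilde C_D(0)=0$. Identify the plane with $\mathbb C$, and let $n$ be the outward normal. Every real deformation can be written as

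$$D=n\cdot\big(b+(\sigma+ia)z\big)+D_\perp. \tag{2}$$

Here $b\in\mathbb C$ is a translation, $a\in\mathbb R$ a rotation and $\sigma\in\mathbb R$ a dilation, and $D_\perp$ is orthogonal to all of these. The main result of [1] is the improved estimate

$$\tilde C_D(0)\approx\frac{8}{3\pi\mathsf A}\|D_\perp\|^2. \tag{3}$$

How far from the truth can (3) be? Its derivation is heuristic and gives no bound on the error. It also presupposes that the list of 'special' deformations, those with $\tilde C_D(0)=0$, is complete. This was left as a conjecture in [1].

We answer the question for bounded connected cavities $Q$ with the following properties:

- The boundary consists of finitely many disjoint closed curves, made of finitely many compact $C^\infty$ arcs. Each arc is convex towards the interior, with curvature $\kappa>0$.
- At each corner the interior angle $\beta$ lies in $(0,\pi)$, and $\pi/\beta$ is not an integer.

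The generalized Sinai billiards of [1] belong to this class for all but a discrete set of corner angles.

Define the vector field $Y_b=\frac12\bar b z^2$ and the deformation $H_b=(n\cdot Y_b)_\perp$. Our main result is that, **for every $\omega_{\max}$, all real $D\in L^2(\partial Q)$ and all $|\omega|\le\omega_{\max}$,**

$$\boxed{\ \tilde C_D(\omega)\ \asymp\ \|D_\perp+\omega^2H_b\|^2+\omega^2a^2+\omega^4\sigma^2+\omega^6|b|^2.\ } \tag{4}$$

The sign $\asymp$ means that each side is at most a constant times the other. The constant depends only on $Q$ and $\omega_{\max}$.

At $\omega=0$, Eq. (4) proves the conjecture and turns (3) into a two-sided bound. At $\omega\ne0$ it shows that every nonzero deformation absorbs energy. It also reveals a cancellation: a translation alone has an $\omega^4$ spectrum, but a bending of relative size $\omega^2$ reduces this to $\omega^6$. No deformation of unit norm does better. In addition we prove that (1), with its numerical coefficient, becomes exact for rapidly oscillating deformations.

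The constant in (4) comes from a compactness argument and is not explicit. Cavities with flat or focusing walls, and cavities in higher dimensions, are not covered.

## 2. The model system

The particle has position $z\in Q$ and velocity $v=e^{i\theta}$. A dot denotes the Euclidean scalar product. Averages are taken with the measure $d^2z\,d\theta/(2\pi\mathsf A)$, which is preserved by the flow $\Phi_t$. A collision is described by $x=(s,\varphi)$, where $\varphi$ is the angle of incidence. Successive collisions $x_j$ occur at times $t_j$. The fluctuating force is

$$F_D(t)=\sum_j2D(s_j)\cos\varphi_j\,\delta(t-t_j)-\text{mean}.$$

We need a slightly wider class of *signals*,

$$F(t)=\sum_jD(s_j)\,p(x_j)\,\delta(t-t_j)+g(z(t),v(t))-\text{mean}.$$

Here $p$ is a fixed Lipschitz function, and $g=g_0(z)+g_1(z)\cdot v$ is a polynomial of degree at most two in the position coordinates. Both $D$ and the coefficients of $g$ may be complex. We put $\|F\|=\|D\|+|g|$, with any norm on these coefficients. When $p=2\cos\varphi$ we write $F=F_D+g$.

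Choose a real even $\chi\in C_c^\infty(\mathbb R)$ whose Fourier transform $\hat\chi$ has no zero on $[-\omega_{\max},\omega_{\max}]$. The smoothed signal $F^\chi=\int\chi(t)F(t)dt$ is a square-integrable function on phase space, because the number of collisions per unit time is bounded. Define

$$C^\chi(t)=\big\langle (F^\chi\circ\Phi_t)\,\overline{F'^\chi}\big\rangle,\qquad S_\omega(F,F')=\hat\chi(\omega)^{-2}\int C^\chi(t)e^{-i\omega t}dt .$$

We abbreviate $S_\omega(F)=S_\omega(F,F)$, so that $\tilde C_D(\omega)=S_\omega(F_D)$. For two trains of impulses, with $\rho=\chi*\chi$ and $t_0=0$,

$$C^\chi(t)=\frac1{2\pi\mathsf A}\iint\overline{D'(s)p'(x)}\sum_{n\in\mathbb Z}\rho(t_n-t)D(s_n)p(x_n)\cos\varphi\,d\varphi\,ds-\text{const}. \tag{5}$$

The constant is the product of the means.

The argument rests on three statements, which are proved in the appendices. The letters $C$ and $c$ denote positive constants.

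**(I)** *For every $q$ we have $|C^\chi(t)|\le C_q(1+|t|)^{-q}\|F\|\|F'\|$. Hence $S_\omega$ is a bounded non-negative Hermitian form, and it depends smoothly on $\omega$ in norm.* (Appendix B.)

**(II)** *For each $\omega$ there is a compact operator $K$ such that every $F=F_D+g$ satisfies*

$$\|D\|\le C\,S_\omega(F)^{1/2}+\|K(D,g)\|.$$

*If $S_\omega(F)=0$, then $D$ is Hölder continuous with exponent $1/8$ on each arc.* (Appendix C.)

**(III)** *If $S_\omega(F_D+g)=0$, there is a Lipschitz function $u$ on $\bar Q\times S^1$ with*

$$(v\cdot\nabla-i\omega)u=g-\text{const}\ \text{ in }Q,\qquad u(z,v^+)-u(z,v^-)=2D\cos\varphi\ \text{ on }\partial Q. \tag{6}$$

*Here $v^-$ and $v^+$ are the velocities before and after reflection.* (Appendix D.)

## 3. When the white noise approximation is exact

Let $D_k$ be deformations of unit norm that tend weakly to zero. Assume that their norm within distance $r$ of the corners tends to zero with $r$, uniformly in $k$. Examples are sinusoids of increasing frequency, and pistons that shrink to a point other than a corner. Then

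$$\tilde C_{D_k}(\omega)\to\frac8{3\pi\mathsf A}\qquad\text{uniformly for }|\omega|\le\omega_{\max}. \tag{7}$$

To see this, note that by (I) we may assume that the $D_k$ vanish in a fixed neighbourhood of the corners. The term $n=0$ in (5) is $8\rho(t)/(3\pi\mathsf A)$. For fixed $t$, the remaining terms form an integral operator with bounded kernel, by (B.1) and the remark that follows it. Such an operator is compact, so its contribution tends to zero. Statement (I) allows us to integrate over $t$ by dominated convergence, which gives (7).

## 4. The list of 'special' deformations

We now find all Lipschitz solutions of (6). Write $u=\sum_ku_k(z)e^{ik\theta}$. We claim that, for every real $\omega$,

$$u_k=0\qquad\text{for }|k|\ge2. \tag{8}$$

The proof uses only the absence of harmonics $|k|\ge2$ on the right-hand sides of (6). This property is preserved by the map $u(z,v)\mapsto\overline{u(z,-v)}$. Any $u$ has the form $u'+iu''$ with $u'$ and $u''$ fixed by this map. We may therefore assume that $u_{-k}=(-1)^k\bar u_k$.

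Norms and scalar products in this section refer to $L^2(Q)$. Since $v\cdot\nabla=e^{i\theta}\partial+e^{-i\theta}\bar\partial$, we have

$$\partial u_{k-1}+\bar\partial u_{k+1}=i\omega u_k,\qquad k\ge2. \tag{9}$$

Let $e^{i\psi}$ be the unit tangent to the boundary, with $Q$ on its left. Then $d\psi/ds=-\kappa$ and $n=-ie^{i\psi}$. Reflection sends $\theta$ to $2\psi-\theta$, so the boundary condition gives $u_ke^{ik\psi}=u_{-k}e^{-ik\psi}$ for $k\geq2$. Equivalently,

$$u_k=i^kr_ke^{-ik\psi}\ \text{ on }\partial Q,\qquad r_k\text{ real}. \tag{10}$$

Stokes' theorem now yields

$$\|\partial u_k\|^2-\|\bar\partial u_k\|^2=\frac12\oint\mathrm{Im}(\bar u_k\,du_k)=\frac k2\oint\kappa|u_k|^2ds\equiv B_k\ge0. \tag{11}$$

Introduce the discrete energy

$$E_k=\|\bar\partial u_k\|^2+\|\bar\partial u_{k+1}\|^2-\mathrm{Re}\,\langle i\omega u_k,\bar\partial u_{k+1}\rangle.$$

Substituting $\bar\partial u_{k+2}=i\omega u_{k+1}-\partial u_k$ and using (11), we get

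$$E_{k+1}-E_k=B_k+\mathrm{Re}\Big(i\omega\int_Q\partial(u_k\bar u_{k+1})\Big).$$

By (10), the integral equals $\frac12\oint\bar n\,u_k\bar u_{k+1}ds=\frac12\oint r_kr_{k+1}ds$. This is real, so the last term vanishes. Also $E_k\to0$, because $u$ is Lipschitz. Summing over $k$ and completing the square gives

$$\sum_{j\ge k}B_j+\|\bar\partial u_k\|^2+\Big\|\bar\partial u_{k+1}-\frac{i\omega}2u_k\Big\|^2=\frac{\omega^2}4\|u_k\|^2,\qquad k\ge2. \tag{12}$$

If $B_k=0$ and $\bar\partial u_k=0$, then (11) shows that $u_k$ is a constant with zero boundary values, so $u_k=0$. For $\omega=0$, Eq. (12) therefore proves (8).

For $\omega\neq0$ it suffices to find one $k\ge2$ with $u_k=0$. Eq. (12) then makes all higher modes vanish, one after another. The lower ones vanish too: if $u_{k+1}=u_{k+2}=0$ and $k\ge2$, then $\partial u_k=0$ by (9), and $u_k=0$ by (11).

Suppose that no such $k$ exists. Since $\|u_k\|\to0$, there are arbitrarily large $k$ with $\|u_{k+j}\|\le\|u_k\|$ for all $j\ge0$. By (11) and (12), the functions $u_{k+j}/\|u_k\|$ are bounded in $H^1(Q)$, and their boundary values are $O(k^{-1/2})$ in $L^2$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to functions $f_j\in H_0^1(Q)$. These satisfy

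$$\|f_0\|=1,\qquad\|f_j\|\le1,\qquad\|\partial f_j\|\le\tfrac12|\omega|\,\|f_j\|,$$

and they obey (9) for $j\ge1$.

Extend $f_j$ by zero, and put $h_j(\xi)=(\xi/|\xi|)^j\hat f_j(\xi)$ for $\xi\in\mathbb C$. Then

$$h_{j-1}+h_{j+1}=\frac{2\omega}{|\xi|}h_j,\qquad\int(|\xi|^2-\omega^2)|h_j|^2d^2\xi\le0. \tag{13}$$

For $|\xi|<|\omega|$ the recurrence has a growing and a decaying solution. Fatou's lemma excludes the growing one almost everywhere. Hence $h_j\to0$ in $L^2$ on this disc, and the inequality in (13) gives

$$\int_{|\xi|>|\omega|}(|\xi|^2-\omega^2)|h_j|^2d^2\xi\to0.$$

Outside the disc the recurrence is oscillatory, so $|h_j|^2+|h_{j+1}|^2\ge c(\xi)|h_0|^2$ with $c(\xi)>0$. It follows that $h_0=0$ there. Both $f_0$ and $\hat f_0$ thus have compact support, which forces $f_0=0$. This contradiction proves (8).

We may now write $u=u_0(z)-Z(z)\cdot v$, and (6) becomes

$$D=n\cdot Z,\qquad\nabla u_0+i\omega Z=g_1,\qquad -\big((v\cdot\nabla)Z\big)\cdot v=i\omega u_0+g_0-\text{const}. \tag{14}$$

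There are two cases to consider.

*Nonzero frequency, with $g=0$.* By (14), the Hessian of $u_0$ is the identity matrix times $-\omega^2u_0+\text{const}$. If a Hessian is a multiple of the identity, the multiple is constant. Thus $u_0$ is constant and $Z=0$. We conclude that

$$S_\omega(F_D)=0,\ \ \omega\ne0\quad\Longrightarrow\quad D=0. \tag{15}$$

*Zero frequency.* Let $L=(iz)\cdot v$ be the angular momentum. Let $\mathcal G$ be the four-dimensional space spanned by $L$, $|z|^2$ and the functions $Y_b\cdot v$, and take $g\in\mathcal G$. Treating real and imaginary parts separately, we may assume that $u$, $D$ and $g$ are real.

The field $g_1=iaz+Y_b$ has curl $2a+2\,\mathrm{Im}(\bar bz)$. By (14) it is a gradient, so it vanishes. The last equation in (14) says that $Z$ is holomorphic, with $\mathrm{Re}\,Z'=\text{const}-g_0$. Since $|z|^2$ is not harmonic, $g_0=0$ and $Z'$ is constant. We conclude that

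$$S_0(F_D+g)=0,\ \ g\in\mathcal G\quad\Longrightarrow\quad g=0\ \text{ and }\ D_\perp=0. \tag{16}$$

The case $g=0$ of (16) is the conjecture of [1].

## 5. Decomposition at finite frequency

We first turn (15) and (16) into inequalities. There is an $\omega_1>0$ such that

$$S_\omega(F_E+g)\asymp\|E\|^2+|g|^2\qquad\text{for }E=E_\perp,\ \ g\in\mathcal G,\ \ |\omega|\le\omega_1. \tag{17}$$

The upper bound is (I). Suppose that the lower bound fails at $\omega=0$. Then there are pairs $(E_k,g_k)$ of unit norm along which $S_0\to0$, and we may assume that they converge weakly. The limit has $S_0=0$, so it is zero by (16). Therefore $g_k\to0$ and $K(E_k,g_k)\to0$. Now (II) gives $\|E_k\|\to0$, a contradiction. Continuity in $\omega$ extends the bound to an interval around zero.

The same argument, with (15) in place of (16), applies near every nonzero frequency. Hence $\tilde C_D(\omega)\asymp\|D\|^2$ for $\omega_1\le|\omega|\le\omega_{\max}$, however small $\omega_1$ is. This is (4) in that range.

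It remains to treat small frequencies. For a holomorphic field $Z$, differentiation along the trajectory gives, up to a constant,

$$F_{n\cdot Z}=\mathrm{Re}\,Z'-\frac d{dt}(Z\cdot v).$$

Write $F\equiv F'$ if $S_\omega(F-F')=0$. Under this equivalence $d/dt$ may be replaced by $i\omega$. Using $b\cdot v=\frac d{dt}(b\cdot z)$ and $z\cdot v=\frac12\frac d{dt}|z|^2$, we find

$$F_{n\cdot iz}\equiv-i\omega L,\qquad F_{n\cdot z}\equiv\tfrac12\omega^2|z|^2,\qquad F_{n\cdot b}\equiv\omega^2\,b\cdot z,\qquad F_{n\cdot Y_b}\equiv b\cdot z-i\omega\,(Y_b\cdot v).$$

The last two relations combine to give

$$F_{n\cdot(b-\omega^2Y_b)}\equiv i\omega^3\,(Y_b\cdot v). \tag{18}$$

For small $\omega$ we can therefore replace (2) by the decomposition

$$D=n\cdot\big(b'-\omega^2Y_{b'}+(\sigma'+ia')z\big)+E,\qquad E=E_\perp.$$

Comparison with (2) shows that $a'-a$, $\sigma'-\sigma$ and $b'-b$ are $O(\omega^2|b|)$, and that $E=D_\perp+\omega^2H_{b'}$. Now $F_D\equiv F_E+g$, where

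$$g=-i\omega a'L+\tfrac12\omega^2\sigma'|z|^2+i\omega^3\,(Y_{b'}\cdot v)\ \in\ \mathcal G.$$

Eq. (17) gives

$$\tilde C_D(\omega)\asymp\|E\|^2+\omega^2a'^2+\omega^4\sigma'^2+\omega^6|b'|^2 .$$

Dropping the primes changes $E$, $\omega a'$ and $\omega^2\sigma'$ by $O(|\omega|^3|b|)$. These changes are controlled by the last term, since $|b'|\asymp|b|$. This proves (4).

## 6. Beyond the improved wall formula

By the Gauss–Bonnet theorem the outer boundary has at least three corners. A continuous field tangent to the boundary vanishes at each of them. Hence no nonzero complex polynomial of degree at most two is tangent to $\partial Q$. It follows that the coefficients in (2) are unique, and that $H_b\ne0$ for $b\ne0$.

Consider a fixed $D\ne0$. By (4) and the smoothness of $\tilde C_D$, the ratio $\tilde C_D(\omega)/\omega^k$ has a finite positive limit as $\omega\to0$, where

$$k=\begin{cases}0&\text{if }D_\perp\ne0,\\ 2&\text{if }D_\perp=0,\ a\ne0,\\ 4&\text{if }D_\perp=0,\ a=0.\end{cases}$$

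These exponents were predicted in [1,2] from a white noise assumption. The conductance of a dot driven by a uniform magnetic field is proportional to $S_\omega(L)=\tilde C_{n\cdot iz}(\omega)/\omega^2$ [1]. It is therefore finite and strictly positive at every frequency, including zero.

Next let the deformation depend on the frequency. The right-hand side of (4) is diagonal in the variables $(D_\perp+\omega^2H_b,\,a,\,\sigma,\,b)$, whose norm is uniformly equivalent to $\|D\|$. By the min–max principle, as $\omega\to0$ the quadratic form $D\mapsto\tilde C_D(\omega)$ has four eigenvalues of orders $\omega^6,\omega^6,\omega^4,\omega^2$. The rest of its spectrum stays away from zero. In particular,

$$\min_{\|D\|=1}\tilde C_D(\omega)\asymp\omega^6,$$

and the deformations in (18) attain this order. The identity (18) itself holds in any dimension, with $Y_b=(b\cdot z)z-\frac12|z|^2b$.

We close with the relation to earlier work. The sum over paths for the friction kernel goes back to Koonin and Randrup [4]. Chernov and Dolgopyat [16] studied the Green–Kubo matrix rigorously for displacements of one circular scatterer.

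The closest analogue of (4) at $\omega=0$ is the coercivity of the variance for metric perturbations of closed negatively curved manifolds [12]. The plan of combining an estimate modulo a compact operator with injectivity is taken from there. Those proofs use microlocal analysis of smooth flows, which does not cover grazing collisions or corners. For billiards, related rigidity theorems concern lengths of closed orbits: see Finamore and Leguil [13] for Sinai billiards, and Shi [14] for the stadium. They do not estimate the power spectrum.

The energy method for angular harmonics is due to Guillemin and Kazhdan [9]. The favourable sign of the term produced by a convex reflector appears in the work of Ilmavirta, Salo and Paternain [10]. Results like (8) for attenuated transport in negative curvature are in [11]. The continuity step in Appendix D adapts the arguments of Hopf, Sinai and Livšic. For Sinai billiards, Nicol and Scott [15] obtained regularity of measurable solutions on an open set. Here it is needed on the whole phase space, starting from a deformation that is only square integrable.

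## Appendix A. Geometry of dispersing cavities

Let $M$ be the space of collisions, $T$ the collision map, and $\tau_j=t_{j+1}-t_j$. The boundary $\partial M$ consists of grazing and corner collisions. Let $\Sigma_n$ and $\Sigma_{-n}$ be the sets of points that reach $\partial M$ in at most $n$ forward or backward steps, respectively.

We use four known facts about dispersing billiards with corners and without cusps.

(a) Apart from $\partial M$, the set $\Sigma_n$ is a finite union of strictly decreasing curves in the $(s,\varphi)$ plane. Likewise $\Sigma_{-n}$ is a finite union of strictly increasing curves [5,7].

(b) Almost every point has a stable manifold, the limit of the curves $s_n=\text{const}$ through it as $n\to\infty$, and similarly an unstable manifold. Both families are absolutely continuous [5,6].

(c) *Growth lemma* [5–7]. Divide $M$ into the usual homogeneity strips, on which $\cos\varphi\approx k^{-2}$. Let $V$ be an unstable curve of bounded slope and curvature in one strip. Cut its images at each step along singularities and strip boundaries. Then $T^{-n}$ has bounded distortion on the resulting pieces $V_i$ of $T^nV$, and $\sum_i|T^{-n}V_i|/|V_i|\le C$. Both bounds are uniform in $V$ and $n$.

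(d) *Rapid mixing* ([8], with the Young tower of [6,7]). For every $q$ there are $k$ and $C$ such that

$$|\mathrm{Cov}(f\circ\Phi_t,f')|\le C|t|^{-q}\|f\|_k\|f'\|_k.$$

Here $\|f\|_k$ is the sum of the Lipschitz norms of $f$ and of its first $k$ derivatives along the flow, all assumed continuous across reflections.

**Short flights.** Fix a small $\ell$, and call a flight *long* if $\tau\ge\ell$. Short flights occur only near corners. Along a chain of short flights, the suitably signed angle of incidence advances by $\beta+O(\ell)$ at each step. So there is an $m$ such that any $m$ consecutive flights include a long one. Since $\pi/\beta$ is not an integer, there is also a $c_0>0$ such that

$$\text{at most one collision in a chain of short flights has }\cos\varphi<c_0. \tag{A.1}$$

**Fans.** A *fan* is the family of trajectories that leave one boundary point. Let $\theta_j$ be the direction after collision $j$. Let $R_j$ be the radius of the wavefront just before it, with $R_0=0$. The mirror equation gives

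$$\Big|\frac{d\theta_{j-1}}{d\theta_j}\Big|=\frac{\cos\varphi_j}{\cos\varphi_j+2\kappa_jR_j},\qquad\Big|\frac{ds_j}{d\theta_j}\Big|=\frac{R_j}{\cos\varphi_j+2\kappa_jR_j},\qquad R_{j+1}=\tau_j+\frac{R_j\cos\varphi_j}{\cos\varphi_j+2\kappa_jR_j}. \tag{A.2}$$

Moreover $\frac12\le|d\varphi_j/d\theta_j|\le1$, so $|d\theta_j|$ is comparable to arc length in $M$. The $j$th image of the fan has slope $\kappa_j+\cos\varphi_j/R_j$. From (A.2) we obtain, for some $\Lambda>1$,

$$|d\theta_j|\le C\Lambda^{j-n}|d\theta_n|\ \ (j\le n),\qquad\cos\varphi_n\,|ds_n|=\sum_{0\le j<n}\tau_j|d\theta_j|, \tag{A.3}$$

$$\frac1{R_n}\le\frac1\ell+\sum_{n-m<j<n}\frac{2\kappa_j}{\cos\varphi_j}\qquad(n\ge m). \tag{A.4}$$

Differentiating the last relation in (A.2) gives $|dR_{j+1}|\le|dR_j|+C|d\theta_{j+1}|$. Hence $|dR_j|\le C|d\theta_j|$ by (A.3), and therefore

$$\Big|\,d\ln\Big|\frac{ds_n}{d\varphi_0}\Big|\,\Big|\le C\sum_{j=1}^n\frac{|d\theta_j|}{\cos\varphi_j}+C\frac{|d\theta_n|}{R_n}. \tag{A.5}$$

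The $n$th image of any fan can be cut into smooth curves $W_i$ with

$$\sum_i\sup_{W_i}|d\theta_0/d\theta_n|\le C. \tag{A.6}$$

For $n\le m$ this follows from (a). For larger $n$, divide the fan into boundedly many pieces, on each of which $T^m$ is smooth and some fixed flight $j<m$ has length at least $\ell/2$. At collision $j+1$ the image has bounded slope and curvature. Its part in the $k$th strip has $|d\theta_0/d\theta_{j+1}|=O(k^{-2})$. Apply (c) to these parts and sum over $k$.

**Distance from singularities.** For $j\ge1$ put $d_j=\min\{\cos\varphi_j,\mathrm{dist}(x_j,\Sigma_m)\}$ if $\tau_{j-1}\ge\ell$, and $d_j=\cos\varphi_j$ otherwise. On every fan,

$$\big|\{\varphi_0:d_j<\eta\}\big|\le C\eta. \tag{A.7}$$

Indeed, divide each $W_i$ into boundedly many pieces on which $R_j$ varies by less than $\ell/2$. A piece that contains a point with $\tau_{j-1}\ge\ell$ has slope between two positive constants. It meets the $\eta$-neighbourhood of a decreasing, horizontal or vertical curve in length $O(\eta)$. The condition $\cos\varphi_j<\eta$ likewise selects length $O(\eta)$ on every piece. Now (A.7) follows from (A.6).

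A curve $s_n=\text{const}$ is a time-reversed fan, so $T^j$ shortens it by a factor $C\Lambda^{-j}$ for $j\le n$. Let $N\ge m$. Suppose that such a curve, followed from $x$, meets $\Sigma_n$ within distance $\epsilon$ without meeting $\Sigma_N$. Then

$$d_j(x)\le C\Lambda^{-j}\epsilon\quad\text{for some }j>N-m. \tag{A.8}$$

To see this, let $y$ be the first singular point on the curve, and let $i>N$ be minimal with $y\in\Sigma_i$. Choose $j\in[i-m,i-1]$ with $\tau_{j-1}(x)\ge\ell$. Then $T^jy$ lies in $\Sigma_m$ and is within $C\Lambda^{-j}\epsilon$ of $x_j$.

Letting $n\to\infty$ and using (A.7), we obtain on every fan

$$\big|\{\varphi_0:\ \mathrm{dist}(x,\Sigma_N)>\epsilon,\ \text{the stable manifold ends within }\epsilon\text{ of }x\}\big|\le C\Lambda^{-N}\epsilon. \tag{A.9}$$

The time-reversed statement holds for unstable manifolds.

**Regular rectangles.** A closed rectangle $P=I\times J\subset M$ is *$N$-regular* if the maps $T^j$, $|j|\le N$, are smooth on it, and these parts of its trajectories have no tangency and visit no corner at nonzero time. The interval $I$ may end at a corner, where we take one-sided limits.

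For each $s$, all but finitely many $\varphi$ have an $N$-regular neighbourhood. Away from corners this is (a). At a corner, exclude the finitely many angles at which singularity curves end. Near any other angle the itinerary is fixed. The bound $|d\varphi_j/d\varphi|\ge\frac12$ keeps the collisions away from grazing, so the reflections extend smoothly to the corner. Finally, $s_j$ is strictly monotone in $\varphi$ when $t_j\neq0$, by (A.3).

The *run* of $P$ is the set of indices $j$ for which $t_j$ vanishes on the corner edge. If $I$ contains no corner, the run is $\{0\}$.

## Appendix B. Correlations of rough deformations

Let $q$ be a bounded Lipschitz function of $x_0,x_n,\tau_0,\tau_{n-1},t_n$. Changing variables along a fan gives

$$\int q\,D(s_n)\,d\varphi_0=\oint k_n(s,s')D(s')\,ds',\qquad k_n(s,s')=\sum_{\text{paths }s\to s'}q\,\Big|\frac{\partial\varphi_0}{\partial s_n}\Big|.$$

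Each term of (5) has this form. So do the terms that involve $g$, once $g$ is integrated over each flight and $D$ is replaced by $1$. We extend $k_n$ by zero beyond the ends of each arc. Uniformly in $n>m$ and in $s$, we claim that

$$|k_n(s,s')|\le C, \tag{B.1}$$

$$\int|k_n(s,s'+h)-k_n(s,s')|\,ds'\le C|h|^{1/3}. \tag{B.2}$$

For (B.1), sort the paths according to their last long flight $j\geq n-m$. By (A.3), $|\partial\varphi_0/\partial s_n|\le\ell^{-1}|d\theta_0/d\theta_j|$. Each curve $W_i$ at time $j$ contributes boundedly many paths ending at $s'$, so (A.6) applies. For $1\le n\le m$, Eq. (A.3) bounds the weight of each path by $C/t_n$. Thus (B.1) also holds for these $n$ if $s$ stays away from the corners.

For (B.2), call a path *good* if $x_n$ is at least $\delta$ from the ends of its curve $W_i$, and $\cos\varphi_j\ge\delta\Lambda^{(j-n)/2}$ for $1\le j\le n$. The other paths have total weight $O(\delta)$, by (A.6) and (A.7).

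Within $\theta_n$-distance $c\delta$ of a good path, the bounds on $\cos\varphi_j$ persist up to a factor of two. There $R_n$ and $|ds_n/d\theta_n|$ are at least $c\delta$, by (A.4). If $|h|\ll\delta^2$, a change of $\theta_n$ by $O(|h|/\delta)$ therefore shifts $s_n$ by $\pm h$. By (A.5) the weight changes by a relative amount $O(|h|/\delta^2)$, while $q$ changes by $O(|h|/\delta)$. This pairing is one-to-one on each $W_i$. The integral in (B.2) is thus $O(\delta+|h|/\delta^2)$, and we take $\delta=|h|^{1/3}$.

Now let $I\times J$ be $m$-regular, and let $q$ contain a smooth factor $w(\varphi_0)$ supported in the interior of $J$. Then, for $s,s+h\in I$,

$$\oint|k_n(s+h,s')-k_n(s,s')|\,ds'\le C|h|^{1/2}. \tag{B.3}$$

This time call a path good if $d_j\ge\delta\Lambda^{-j/2}$ for all $j\ge1$. The others again have weight $O(\delta)$. By (A.8), the curve $s_n=\text{const}$ through a good path extends a distance $c\delta$ unless it leaves the rectangle. Its slope is bounded, by the time reverse of (A.4). So it reaches the other fan when $|h|\ll\delta$. Area preservation gives

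$$\cos\varphi_0\,\Big|\frac{\partial\varphi_0}{\partial s_n}\Big|_{s_0}=\cos\varphi_n\,\Big|\frac{\partial\varphi_n}{\partial s_0}\Big|_{s_n}.$$

The time reverse of (A.5) then bounds the relative change of weight by $C|h|/\delta$. Taking $\delta=|h|^{1/2}$ proves (B.3).

**Proof of (I).** By symmetry we may take $t$ large and positive. Then (5) contains $O(t)$ terms, all with $n>m$. Mollify $D$ on the scale $h$ on each arc. By (B.1) and (B.2), this changes $C^\chi(t)$ by $O(th^{1/6})\|F\|\|F'\|$. By time reversal the same holds for $D'$. The mollified $D$ has supremum $O(h^{-1/2})\|D\|$ and Lipschitz norm $O(h^{-3/2})\|D\|$.

Let $m'$ exceed by two the maximal number of collisions in a time interval containing the support of $\chi$. Multiply the contribution of each collision, and of the flight following it, by a cutoff in $x_j$. The cutoff vanishes within $\delta$ of $\Sigma_{m'}\cup\Sigma_{-m'}$ and equals one beyond $2\delta$. By (a), this changes $F^\chi$ by $O(\delta^{1/2}h^{-1/2})\|F\|$ in $L^2$.

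On the support of the cutoff all the relevant collisions have $\cos\varphi\ge c\delta$, because $|d\varphi_j/d\varphi_0|\ge\frac12$ along fans. Derivatives along the flow fall only on $\chi$. The norms in (d) are therefore at most $C_kh^{-3/2}\delta^{-A}\|F\|$, with $A$ independent of $k$. For every $q$ we obtain

$$|C^\chi(t)|\le C_q\big(th^{1/6}+\delta^{1/2}h^{-1}+h^{-3}\delta^{-2A}t^{-q}\big)\|F\|\|F'\|.$$

Choosing $h$ and then $\delta$ as large negative powers of $t$, and then taking $q$ large, proves (I).

**Test signals.** Fix $\omega$, and take $I\times J$ and $w$ as in (B.3). Let $F'$ be the train of impulses with $p'=w/\cos\varphi$ and $D'\in L^2(I)$. For $F=F_D+g$, Eq. (5) gives

$$2\pi\mathsf A\,S_\omega(F,F')=\int_I\overline{D'}\,(\mathcal A_wD+K_wF)\,ds,\qquad\mathcal A_wD(s)=\int w(\varphi)\sum_{j\in\text{run}}e^{-i\omega t_j}\,2D(s_j)\cos\varphi_j\,d\varphi. \tag{B.4}$$

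Here $K_wF=\hat\chi(\omega)^{-2}\int f_t\,e^{-i\omega t}dt$, where $f_t(s)$ collects everything except the impulses of the run.

The operator $K_w$ is bounded from signals to $C^{1/8}(I)$. Indeed, the terms with $|j|\le m$ outside the run have smooth kernels, because $\partial s_j/\partial\varphi\ne0$. For the other terms we use (B.1), (B.3) and their time reverses. Together these give $\|f_t\|_{C^{1/4}}\le C(1+|t|)\|F\|$. By (I), $\|f_t\|_{L^2}/\|F\|$ decays faster than any power of $t$. The claim follows from the interpolation inequality

$$\|f\|_{C^{1/8}}\le C\|f\|_{C^{1/4}}^{5/6}\|f\|_{L^2}^{1/6}.$$

## Appendix C. Recovering the deformation near a corner

Away from corners, $\mathcal A_wD$ is a multiple of $D$. At a corner several bounces merge, and we have to separate them. We say that $f$ has *modulus* $\varpi$ if $|f(s)-f(s')|\le\varpi(|s-s'|)$ on each arc. All moduli are concave.

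For fixed $\omega$ and every $N\ge m$, we construct finitely many $N$-regular rectangles with weights $w_i$, and operators $G_i$ and $\mathcal E$, such that

$$D=\sum_iG_i\mathcal A_{w_i}D+\mathcal ED. \tag{C.1}$$

They have the following properties.

1. On both $L^2$ and $L^\infty$, the $G_i$ are bounded and $\|\mathcal E\|\le\frac12$.
2. If $D$ has modulus $\varpi$, then $\mathcal ED$ has modulus $\frac12\varpi(h)+C_Nh\|D\|_\infty$.
3. If each $f_i$ has modulus $\|w_i\|_{L^1}\varpi$, then $\sum_iG_if_i$ has modulus $C_1\varpi(h)+C_Nh\max_i\|f_i\|_\infty$. The constant $C_1$ does not depend on $N$.

**A straight wedge.** Unfold a trajectory that leaves one side at distance $r$ from the apex. It meets the $j$th ray if $|\varphi-j\beta|<\pi/2$. It does so at distance $r\cos\varphi/\cos(\varphi-j\beta)$, with angle of incidence $\varphi-j\beta$.

Take $w$ smooth and supported away from the angles at which some $\varphi-j\beta=\pm\pi/2$. Use mirror-image weights on the two sides. On the sum and the difference $D_\pm$ of the deformations of the two sides, $\mathcal A_w$ without its phase factors acts as

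$$D_\pm(r)\mapsto\int D_\pm(\lambda r)\,\alpha_w^\pm(d\lambda).$$

The measure $\alpha^\pm_w$ is an atom of mass $2\int w\cos\varphi\,d\varphi$ at $\lambda=1$, plus a smooth density with compact support in $(0,\infty)$. Its Mellin transform is

$$\int\lambda^\zeta\alpha_w^\pm(d\lambda)=2\int w(\varphi)\cos^\zeta\!\varphi\sum_{|\varphi-j\beta|<\pi/2}(\pm1)^j\cos^{1-\zeta}(\varphi-j\beta)\,d\varphi. \tag{C.2}$$

For no $\zeta$ does (C.2) vanish for all $w$. At $\varphi=\beta-\pi/2$ the term $j=1$ switches on. No other term switches on or off there, since $\pi/\beta$ is not an integer. The other terms are analytic near this angle, so the sum cannot vanish identically on both sides of it.

Consider the Banach algebra, under multiplicative convolution, of measures that consist of an atom at $1$ and a density. Its norm is $\int\max(\lambda^{-1/2},\lambda)\,|\alpha|(d\lambda)$. Its characters are the mass of the atom and the Mellin transforms with $-\frac12\le\mathrm{Re}\,\zeta\le1$. No character annihilates all the $\alpha_w^+$, or all the $\alpha_w^-$. By Gelfand's theorem there are finite sums with

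$$\sum_k\gamma_k^\pm*\alpha^\pm_{w_k}=\delta_1. \tag{C.3}$$

Approximate the $\gamma_k^\pm$ by compactly supported elements, independently of $N$. Then, given $N$, cut out of each $w_k$ small neighbourhoods of the finitely many angles that are not $N$-regular at the actual corner. Both steps can be made with total error at most $1/8$ in (C.3). The second step does not increase $\|w_k\|_{L^1}$, and it splits $w_k$ into weights on $N$-regular rectangles.

**The curved corner.** On these rectangles $s_j=r\lambda_j(r,\varphi)$ for $j$ in the run, with $\lambda_j$ smooth up to $r=0$, and $t_j=O(r)$. Thus $\mathcal A_w$ has the same form as before. Its density now depends smoothly on $r$, and equals that of the wedge at $r=0$.

Define the $G_i$ near the corner by the measures $\gamma_k^\pm$, followed by a smooth cutoff to $r\le r_0$. Dilation by $\lambda$ has norm $\lambda^{-1/2}$ on $L^2$ and $1$ on $L^\infty$. It multiplies a concave modulus by at most $\max(1,\lambda)$. The errors in (C.3) therefore contribute at most $1/4$ to the constants $\frac12$ in properties 1 and 2. The dependence on $r$ contributes $O(r_0)$, which is less than $1/4$ for small $r_0$. Variation of the density and of the cutoff with $r$ produces the terms $C_Nh$.

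On the rest of the boundary, use $N$-regular rectangles in $|\varphi|<1$, with $w_i\ge0$ and $2\int w_i\cos\varphi\,d\varphi=1$. There $\mathcal A_{w_i}D=D$. Let the corresponding $G_i$ multiply by smooth functions that complete the corner cutoffs to a partition of unity. The constant $C_1$ depends only on the sums $\sum_k\|\gamma_k^\pm\|\,\|w_k\|_{L^1}$. This establishes (C.1).

**Proof of (II).** Take $N=m$. The Cauchy–Schwarz inequality for $S_\omega$, together with (I) and (B.4), gives

$$\|\mathcal A_{w_i}D+K_{w_i}F\|\le C\,S_\omega(F)^{1/2}.$$

Insert this in (C.1). The required inequality follows with $K=2\sum_iG_iK_{w_i}$, which maps into $C^{1/8}$ and is therefore compact into $L^2$.

If $S_\omega(F)=0$, then $(1-\mathcal E)D\in C^{1/8}$. The operator $\mathcal E$ is a contraction on $L^2$. It is also a contraction on $C^{1/8}$ if the supremum norm is given a sufficiently large weight. Hence $D\in C^{1/8}$.

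## Appendix D. Regularity when the spectrum vanishes

We prove (III). Suppose that $F=F_D+g$ has $S_\omega(F)=0$. By (II), $D\in C^{1/8}$.

**A measurable solution.** The spectral density of $F^\chi$ is smooth and non-negative, so it vanishes to second order at $\omega$. By the spectral theorem, $F^\chi=(d/dt-i\omega)f$ for some $f\in L^2$. Also $\chi-\hat\chi(\omega)\delta=(d/dt-i\omega)\chi_1$ for a bounded, compactly supported $\chi_1$. Hence $u=(f-\chi_1*F)/\hat\chi(\omega)$ satisfies (6) along almost every trajectory. Its value $U(x)$ just after the collision $x$ obeys

$$U(x_1)=e^{i\omega\tau_0}U(x_0)+2D(s_1)\cos\varphi_1+\Gamma(x_0,\tau_0), \tag{D.1}$$

with $\Gamma$ smooth.

**Continuity away from finitely many curves.** Suppose that $D$ has modulus $\varpi(h)=a_1h^{1/8}+a_2h$. We claim that, for some fixed $N_0$, the function $U$ has a continuous version on $M^\circ=M\setminus(\Sigma_{N_0}\cup\Sigma_{-N_0})$. On compact subsets of $M^\circ$ it satisfies

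$$|U(x)-U(y)|\le C_2\,\varpi(|x-y|)+C'|x-y|. \tag{D.2}$$

Here $N_0$ and $C_2$ depend only on the cavity. The constant $C'$ may depend on the compact set and on the solution, but not on $a_1$ or $a_2$.

First let $x$ and $y$ lie at distance $h$ on one stable manifold. Then $t_j(x)-t_j(y)$ converges to some $\Delta=O(h)$, with error $O(\Lambda^{-j}h)$. By Lusin's theorem, $U$ is continuous on a compact set that carries more than half of the invariant measure. By ergodicity, if $x$ and $y$ avoid a null set, their orbits visit this set simultaneously infinitely often. Iterating (D.1) up to these times gives

$$|U(x)-e^{-i\omega\Delta}U(y)|\le C\varpi(h)+C''h. \tag{D.3}$$

Here $C$ depends only on the cavity, and $C''$ also on $\|D\|_\infty$, $g$ and $\omega$. The same holds on unstable manifolds.

By (A.1) and (A.2), near each point of $M^\circ$ at least one of the two families has slope bounded by a fixed constant. The slopes of the two families have opposite signs and are bounded away from zero. So there is a fixed $L_0$ with the following property. In any sufficiently small square of side $h$, the stable manifold of one point meets the unstable manifold of another, provided that both extend a distance $L_0h$ in each direction.

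By (A.9), the points whose manifolds are too short occupy a fraction at most $CL_0\Lambda^{-N_0}$ of the square. Fix $N_0$ so that this is below $10^{-3}$. For almost every pair of the remaining points, absolute continuity lets us apply (D.3) twice, through the point of intersection.

The good set of a square overlaps that of any subsquare of half the side. We can therefore sum the oscillations over dyadic squares shrinking to Lebesgue points. Applied to $|U|$, for which the phase in (D.3) is irrelevant, this shows that $U$ is locally bounded. The phase then costs only $O(h)$, and the same summation gives (D.2).

**The deformation is Lipschitz.** Use (C.1) with $N=n+N_0$, where $n>m+N_0$ is to be chosen. The images of its rectangles under $T^{\pm n}$ are compact subsets of $M^\circ$. By (D.1),

$$e^{-i\omega t_n}U(x_n)-e^{-i\omega t_{-n}}U(x_{-n})=\sum_{-n<j\le n}e^{-i\omega t_j}\big(2D(s_j)\cos\varphi_j+\Gamma(x_{j-1},\tau_{j-1})\big).$$

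Integrate this against $w_i(\varphi)$. On the right, the impulses of the run give $\mathcal A_{w_i}D$. The other terms are Lipschitz in $s$, because their kernels are smooth.

On the left, use $s_{\pm n}$ as the variable of integration. At fixed $s_{\pm n}$, Eq. (A.3) gives $|\partial\varphi_{\pm n}/\partial s|\le C\Lambda^{-n}$. By (D.2), the function $\mathcal A_{w_i}D$ therefore has modulus

$$2C_2\|w_i\|_{L^1}\,\varpi(C\Lambda^{-n}h)+O(h).$$

Properties 2 and 3 of (C.1) now show that $D$ has modulus

$$\tfrac12\varpi(h)+2C_1C_2\,\varpi(C\Lambda^{-n}h)+C_3h\ \le\ \tfrac34\varpi(h)+C_3h.$$

The inequality holds once $n$ is fixed large enough, because $\varpi(\epsilon h)\le\epsilon^{1/8}\varpi(h)$ for $\epsilon\le1$. Neither $n$ nor $C_3$ depends on $a_1$ or $a_2$. We may thus repeat the improvement indefinitely, and in the limit $D$ has modulus $4C_3h$.

**The solution is Lipschitz.** By (D.2), $U$ is now locally Lipschitz on $M^\circ$. Eq. (D.1) carries this property to every point outside $\Sigma_{2N_0}$, and to every point outside $\Sigma_{-2N_0}$. Hence $u$ is locally Lipschitz in $Q\times S^1$, except possibly on trajectories that join two singular events with a bounded number of collisions. There are finitely many of these. Each one either passes through an interior point of $\Sigma_k\cap\Sigma_{-k}$ with $k$ bounded, or is a single segment between corners or tangency points.

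At almost every phase point, consider the vectors tangent to the unstable and stable wavefronts, normalized by $d\theta=1$. They displace the position transversally by $R^u$ and $-R^s$, where $R^u$ and $R^s$ are the radii of the two fronts. Apply (D.3) at the preceding and at the following collision. It shows that the derivatives of $u$ along both vectors are at most $C(1+|u|)$. By (6), the same is true along the flow.

The radii are bounded above, and $R^u+R^s\ge c$. The lower bound is immediate on a long flight. On a short flight, (A.1) shows that all collisions of the chain on one side have $\cos\varphi\ge c_0$, and (A.2) then bounds the radius on that side from below. The three directions therefore form a uniformly non-degenerate frame, and

$$|\nabla_{z,\theta}u|\le C(1+|u|)\quad\text{almost everywhere}.$$

Removing finitely many segments does not change path distances in the three-dimensional space $Q\times S^1$. These distances are comparable to Euclidean ones, since $Q$ is a Lipschitz domain. Gronwall's inequality shows that $u$ is bounded, and hence Lipschitz up to the boundary. The boundary relation in (6) holds for this extension by continuity. This completes the proof of (III).

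## References

[1] A. Barnett, D. Cohen and E. J. Heller, Rate of energy absorption for a driven chaotic cavity, *J. Phys. A* **34** (2001) 413; arXiv:nlin/0006041.

[2] A. Barnett, D. Cohen and E. J. Heller, *Phys. Rev. Lett.* **85** (2000) 1412; arXiv:nlin/0003018.

[3] J. Blocki et al., *Ann. Phys.* **113** (1978) 330.

[4] S. E. Koonin and J. Randrup, *Nucl. Phys. A* **289** (1977) 475.

[5] N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, 2006).

[6] N. Chernov, Decay of correlations and dispersing billiards, *J. Stat. Phys.* **94** (1999) 513.

[7] J. De Simoi and I. P. Tóth, An expansion estimate for dispersing planar billiards with corner points, *Ann. Henri Poincaré* **15** (2014) 1223; arXiv:1212.6897.

[8] I. Melbourne, *Trans. Amer. Math. Soc.* **359** (2007) 2421; Superpolynomial and polynomial mixing for semiflows and flows, *Nonlinearity* **31** (2018) R268; arXiv:1710.02670.

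[9] V. Guillemin and D. Kazhdan, *Topology* **19** (1980) 301.

[10] J. Ilmavirta and M. Salo, Broken ray transform on a Riemann surface with a convex obstacle, *Comm. Anal. Geom.* **24** (2016) 379; J. Ilmavirta and G. P. Paternain, Broken ray tensor tomography with one reflecting obstacle, *Comm. Anal. Geom.* **30** (2022).

[11] C. Guillarmou, G. P. Paternain, M. Salo and G. Uhlmann, *Commun. Math. Phys.* **343** (2016) 83.

[12] C. Guillarmou and T. Lefeuvre, *Ann. of Math.* **190** (2019) 321; C. Guillarmou, G. Knieper and T. Lefeuvre, *Ergodic Theory Dynam. Systems* **42** (2022) 974.

[13] D. Finamore and M. Leguil, A CAT(0)-approach to the marked length spectral rigidity of Sinai billiards, arXiv:2510.18983.

[14] X. Shi, Infinitesimal dynamical spectral rigidity of the Bunimovich stadium, arXiv:2609.16241.

[15] M. Nicol and A. Scott, *Nonlinearity* **16** (2003) 1203.

[16] N. Chernov and D. Dolgopyat, Brownian Brownian motion I, *Mem. Amer. Math. Soc.* **198** (2009).
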